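\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathfrak F}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\mathrm d}
\newcommand{\ov}{\overline}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\QED}{\hfill$\blacksquare$\par\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\res}{res}

\begin{document}

\begin{center}
{\Large\bf Uniqueness and stability of poly-continua\\[3pt] of minimal Dirichlet energy}
\end{center}
\begin{center}
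Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We minimize the Dirichlet energy in an external field $\Im\Phi$ over poly-continua of the upper half-plane that join finitely many anchors according to a prescribed connectivity pattern. For $\Phi(z)=z$, the case of focusing NLS condensates of minimal intensity, Bertola and Tovbis proved that a minimizer exists and expected it to be unique for generic anchors. We prove that it is unique for all anchors and all patterns. For every nonconstant real polynomial $\Phi$ we prove existence and find all the minimizers, which share one potential. A competitor at distance $h$ from the zero set of this potential has energy excess at least of order $h^2/\ln(1/h)$, and this order is sharp. When the pattern is not prescribed and $\deg\Phi\leq2$, uniqueness holds for anchors outside finitely many $C^1$ hypersurfaces, and it can fail on such a hypersurface.
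\end{abstract}

\tableofcontents

\section{Introduction}

By a {\it continuum} we mean a compact connected plane set with more than one point; finite unions of continua are {\it poly-continua}. Chebotarev's problem asks for the continuum of least logarithmic capacity through finitely many given points. Bertola and Tovbis \cite{BT} found that a problem of the same type, posed in the upper half-plane $\HH$, governs the soliton condensates of least intensity for the focusing Nonlinear Schr\"odinger equation (fNLS).

To describe it, let $\Phi$ be a real polynomial of degree $r\geq1$ and put $\phi=\Im\Phi$. For a poly-continuum $\K\subset\ov\HH$, let $G_\K$ be the bounded continuous function on $\ov\HH$ that is harmonic in $\HH\setminus\K$ and equals $\phi$ on $\K\cup\R$. The {\it Dirichlet energy} and the {\it potential} of $\K$ are
\begin{equation}
\I(\K):=\frac1\pi\iint_\HH|\nabla G_\K|^2\,\dd x\,\dd y,\qquad V_\K:=\phi-G_\K .
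\end{equation}
We extend $G_\K$ and $V_\K$ to $\C$ as odd functions under $z\mapsto\bar z$. The problem is to minimize $\I$ over the sets that join given points in a given way.

For $\Phi(z)=z$, the main results of \cite{BT} (Theorems 1.2--1.4 there) say that a minimizer exists, that it consists of trajectories of a quadratic differential, and that it is unique {\it provided} it makes no connections beyond those required. The other case is left open, with the expectation that uniqueness holds generically. For general $\Phi$, that paper proves continuity of $\I$ and derives the equation for its critical points, but does not treat existence or uniqueness. Here we settle both questions for every $\Phi$, and we make the uniqueness quantitative.

The closest other results concern logarithmic energy. Without external field, uniqueness of sets of minimal capacity is due to Stahl in the plane \cite{Stahl}. Bertola \cite{B} proved it for prescribed patterns on a compact Riemann surface, using Jenkins' interception property, as we also do. With an external field, existence was proved by Alves and Silva \cite{AS} for semiclassical fields; see \cite{MR} for the underlying theory of critical measures. In those problems the equilibrium measure is positive. In ours, when $r\geq2$, it may change sign, and the field does not confine minimizing sequences because it vanishes on unbounded curves in $\HH$.

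\subsection{Detailed description of the results}

Fix a set of distinct {\it anchors} $E=\{e_1,\dots,e_N\}\subset\HH$, and let the point $e_0:=0$ represent the real axis. The following classes come from \cite{BT}.

\begin{definition}
A symmetric matrix $M=(M_{ij})_{i,j=0}^N$ of zeros and ones is {\rm admissible} if for each $i\geq1$ there is $j\neq i$ with $M_{ij}=1$. The class $\KK_{E,M}$ consists of the poly-continua $\K$, $E\subset\K\subset\ov\HH$, such that $e_i$ and $e_j$ lie in one component of $\K\cup\R$ whenever $M_{ij}=1$. The class $\KK_E$ consists of the poly-continua $\K$, $E\subset\K\subset\ov\HH$, each of whose components contains two anchors, or an anchor and a real point.
\end{definition}

Every matrix admissible in the sense of \cite{BT} is admissible here. We write $\partial=\frac12(\partial_x-i\partial_y)$ and $D_R=\{|z|\leq R\}$.

\paragraph{Existence and uniqueness of the minimizer.} Our main result is the following.

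\begin{theorem}\label{thmA}
Let $\Phi$ be a real polynomial of degree $r\geq1$, let $E$ be any anchor set and let $M$ be any admissible matrix.
\begin{enumerate}
\item[(a)] The energy $\I$ attains its minimum on $\KK_{E,M}$, and all minimizers have the same potential $V$.
\item[(b)] The function $Q=(2i\partial V)^2$ is real rational. Its finite poles are simple and lie in $E\cup\ov E$, and $Q=\Phi'^2+\mathcal O(z^{r-3})$ at infinity. All periods of $\sqrt Q\,\dd z$ are real (the Boutroux condition), and $|V(z)|=|\Im\int_0^z\sqrt Q\,|$. The set $Z=V^{-1}(0)$ is a finite forest of analytic arcs, some of them unbounded.
\item[(c)] If $M_{ij}=1$ and $i\neq j$, then $Z$ contains a unique arc $\gamma_{ij}$ from $e_i$ to $e_j$. Let $\F$ be the closure of $\HH\cap\bigcup\gamma_{ij}$. Then $\F$ is a minimizer, and $\K\in\KK_{E,M}$ is a minimizer if and only if $\F\subset\K\subset Z$.
\item[(d)] If $\Phi(z)=z$, then $Z\cap\ov\HH=\F\cup\R$. Thus the minimizer is unique up to subsets of $\R$.
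\end{enumerate}
\end{theorem}

The freedom in (c) is unavoidable, since adding to $\K$ an arc on which $V_\K$ already vanishes does not change $G_\K$.

The uniqueness rests on Theorem \ref{thmId}. It replaces the length--area inequality of Jenkins, as used in \cite[Section 4]{BT}, by an exact identity, valid also for potentials that change sign. The other ingredient is the observation that every arc carrying charge is needed for one of the {\it prescribed} connections. Accidental connections therefore play no role.

\paragraph{Stability.} Let $d_Q$ be the distance in the flat metric $|Q|^{1/2}|\dd z|$. We shall see that $|V(z)|=d_Q(z,Z)$, so that
\[
h(\K):=\max_\K|V|
\]
measures how far $\K$ strays from $Z$. For $\Phi(z)=z$ and $\K\in\KK_{E,M}$, it is exactly the $d_Q$--Hausdorff distance between $\K\cup\R$ and $\F\cup\R$.

\begin{theorem}\label{thmB}
In the setting of Theorem \ref{thmA}, for each $R>0$ there is $c=c(\Phi,E,M,R)>0$ such that every $\K\in\KK_{E,M}\cap\KK_E$ with $\K\subset D_R$ and $h=h(\K)>0$ satisfies
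\begin{equation}\label{stab}
\I(\K)-\I(\F)\geq c\,\frac{h^2}{\ln(2+1/h)}.
\end{equation}
The order is sharp: for small $h>0$ there are uniformly bounded $\K_h\in\KK_{E,M}\cap\KK_E$ with $h(\K_h)=h$ and $\I(\K_h)-\I(\F)\leq(4+o(1))\,h^2/\ln(1/h)$.
\end{theorem}

We do not know of an earlier estimate of this kind for a problem of Chebotarev type.

\paragraph{Minimizers with free connectivity.} In $\KK_E$ different patterns compete, and \cite[Fig.~2]{BT} gives a numerical example with two minimizers. It is in this class that uniqueness is only generic. Let $\mathcal C_N\subset\HH^N$ be the open set of $N$-tuples of distinct points, and put $m_M(E)=\min_{\KK_{E,M}}\I$. Let $\mathcal N\subset\mathcal C_N$ be the set of $E$ for which $\I$ has two minimizers in $\KK_E$ with different potentials.

\begin{theorem}\label{thmC}
\begin{enumerate}
\item[(a)] For every $\Phi$ and every admissible $M$, the function $m_M$ is of class $C^1$ on $\mathcal C_N$. With $Q$ as in Theorem \ref{thmA},
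\begin{equation}\label{grad}
\dd m_M=-2\Re\sum_{j=1}^N\Big(\res_{z=e_j}Q\Big)\,\dd e_j .
\end{equation}
\item[(b)] If $r\leq2$, then $\mathcal N$ lies in a finite union of embedded real $C^1$ hypersurfaces. In particular it is nowhere dense and has measure zero.
\item[(c)] If $\Phi(z)=z$ and $N=3$, then $\mathcal N$ contains a nonempty real $C^1$ hypersurface.
\end{enumerate}
\end{theorem}

We do not know whether (b) holds for $r\geq3$.

\paragraph{Electrostatic interpretation.} Think of $\K$ as a flexible grounded wire, pinned at the anchors and placed in the field $\phi$. By \eqref{grad}, the residues of $Q$ encode the forces on the pins. The reason for Theorem \ref{thmC}(b) is that, for $r\leq2$, two different equilibria cannot exert the same forces.

\subsection{Consequences for focusing NLS condensates}

For $\Phi(z)=z$, the average intensity of the fNLS soliton condensate with spectral support $\K$ is a fixed multiple of $\I(\K)$, see \cite{BT}. Thus each connectivity class contains exactly one spectral support in $\HH$ of least intensity. A support in $\KK_{E,M}\cap\KK_E$, lying in a fixed disk, whose intensity exceeds the minimum by a small $\delta$ is within $d_Q$--distance $\mathcal O(\sqrt{\delta\ln(1/\delta)})$ of the optimal one. For almost every $E$, the optimal support is also unique among all patterns.

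The proofs below use only classical facts and do not depend on the results of \cite{BT}.

\section{Potentials and Boutroux quadratic differentials}

Throughout, $\|\cdot\|$ is the norm of $L^2(\HH)$, and plane integrals are taken with respect to $\dd x\,\dd y$ unless stated otherwise. Let $\D$ be the space of continuous real functions $G\in H^1_{loc}(\C)$ with $G(\bar z)=-G(z)$ and $\|\nabla G\|<\infty$. By Poincar\'e's inequality, $\|\nabla G\|$ controls the $H^1$ norm of $G$ on each disk.

The function $G_\K$ belongs to $\D$. It is harmonic off $\K$ and its mirror image, including at $\infty$, where it vanishes. The Dirichlet principle states that
\begin{equation}\label{DP}
\|\nabla G\|^2=\pi\I(\K)+\|\nabla(G-G_\K)\|^2\qquad\text{if $G\in\D$ and $G=\phi$ on $\K$.}
\end{equation}
In particular $\I$ is monotone under inclusion. We put $Q_\K=(2i\partial V_\K)^2\in L^1_{loc}(\C)$, and we call $X\in C_c^\infty(\C,\C)$ {\it symmetric} if $X(\bar z)=\ov{X(z)}$. The next lemma is the Schiffer variation, in the form familiar from harmonic maps, where $Q_\K$ is called the Hopf differential.

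\begin{lemma}\label{lemVar}
Let $X$ be symmetric with $\sup|DX|\leq\frac12$. Put $f(z)=z+X(z)$ and $G^f=\phi-V_\K\circ f^{-1}$. Then, with an absolute constant $C$,
\begin{equation}\label{var}
\pi\I(f(\K))\leq\|\nabla G^f\|^2\leq\pi\I(\K)+2\Re\int_\HH Q_\K\,\bar\partial X+C\sup|DX|^2\int_{{\rm supp}\,X}|Q_\K| .
\end{equation}
\end{lemma}

\Proof The map $f$ is a diffeomorphism that preserves $\HH$ and commutes with conjugation. So $G^f\in\D$ and $G^f=\phi$ on $f(\K)$, and \eqref{DP} gives the first inequality.

The function $V_\K\circ f^{-1}-V_\K$ has compact support and vanishes on $\R$, so its gradient is orthogonal to $\nabla\phi$. Changing variables, with $\xi=\nabla V_\K$, we get
\[
\|\nabla G^f\|^2-\pi\I(\K)=\int_\HH\Big(|(Df)^{-T}\xi|^2\det Df-|\xi|^2\Big).
\]
The integrand equals $|\xi|^2\,{\rm div}X-2\xi\cdot(DX)\xi+\mathcal O(|DX|^2|\xi|^2)$. The first two terms add up to $2\Re(Q_\K\bar\partial X)$, and $|\xi|^2=|Q_\K|$. \QED

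\subsection{Critical potentials}

\begin{definition}
A function $V$ is a {\rm critical potential} if $\phi-V\in\D$, $V=0$ on $E$, $V$ is harmonic on $\{V\neq0\}$, and $(2i\partial V)^2$ agrees almost everywhere with a function $Q$ holomorphic in $\C\setminus(E\cup\ov E)$.
\end{definition}

We let $Z=V^{-1}(0)$, we let $S\subset\C$ be the set of zeros and poles of $Q$, and we put $\theta_k=(k+\frac12)\pi/r$.

\begin{proposition}\label{propStr}
A critical potential has all the properties in Theorem \ref{thmA}(b). Moreover:
\begin{enumerate}
\item[(i)] Near each point outside $S$ there is a {\rm natural coordinate} $\zeta=u+iv$, meaning that $\dd\zeta^2=Q\,\dd z^2$ and $|V|=|v|$.
\item[(ii)] Near infinity $V=\Im p$, where $p=\Phi+\mathcal O(1/z)$ is holomorphic and $p'^2=Q$. For large $R$, the circle $|z|=R$ meets $Z$ in exactly $2r$ points, one strictly between each two consecutive rays $\arg z=\theta_k$.
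\item[(iii)] Two critical potentials with the same $Q$ coincide.
\end{enumerate}
\end{proposition}

\Proof Since $|Q|=|\nabla V|^2$ is locally integrable, $Q$ has at most simple poles. Put $G=\phi-V$. Then $|Q-\Phi'^2|\leq2|\Phi'||\nabla G|+|\nabla G|^2$. The mean value property on the disk of center $z$ and radius $|z|/2$ gives $Q-\Phi'^2=o(|z|^{r-2})$. So $Q$ is rational and $Q=\Phi'^2+\mathcal O(z^{r-3})$. It is real because $V$ is odd.

On a small square in a coordinate $\zeta=u+iv$ with $\dd\zeta^2=Q\,\dd z^2$, we have $V_u=0$ and $V_v=\pm1$ almost everywhere. Hence $V=g(v)$, where $|g'|=1$ a.e.\ and $g$ is affine on every interval free of its zeros. If $g$ had two zeros, it would vanish between them, which is impossible. So $|g(v)|=|v-v_0|$ for some real $v_0$, and a translation gives (i).

Two natural coordinates are related by $\zeta\mapsto\pm\zeta+c$ with $c$ real. Therefore the analytic continuation of a natural coordinate is again natural. This gives the Boutroux condition and, since $V(0)=0$, the integral formula for $|V|$.

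Near infinity one branch of $\sqrt Q$ is $\Phi'+\mathcal O(z^{-2})$. It has a primitive $p=\Phi+\mathcal O(1/z)$, which is real on $\R$; thus $|V|=|\Im p|$. The zero set of $\Im p$ near infinity consists of $2r$ curves, which are rays in the coordinate $p^{1/r}$ and have asymptotic directions $k\pi/r$. Between two consecutive curves $V=\pm\Im p$, and $\nabla G\in L^2$ forces the plus sign. This proves (ii).

At a point of $S\cap Z$ where $Q$ has order $n\geq-1$, the local normal form of a quadratic differential \cite[\S6]{Strebel} gives $|V|=|\Im w^{(n+2)/2}|$ in a local coordinate $w$. So $n+2$ arcs of $Z$ meet there. Together with (i) and (ii), this shows that $Z$ is a finite graph. It has no cycle: otherwise $V$ would vanish inside the cycle by the maximum principle, whereas $Q\not\equiv0$.

For the same reason every component of $\C\setminus Z$ is unbounded. Now $Q$ determines $|V|$, and (ii) determines the sign of $V$ on each such component. This proves (iii). \QED

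\paragraph{Charged edges.} As vertices of $Z$ we take the points of $(S\cap Z)\cup E\cup\ov E\cup\{0\}$; edges are open arcs. Along an edge either $V=\pm v$, so that $V$ is harmonic there, or $V=\sigma|v|$ with $\sigma=\pm1$. In the second case we call the edge {\it charged}; on it $\Delta V=2\sigma\,\dd u$, where $\dd u$ is flat arclength.

Let $\Gamma$ be the union of the charged edges in $\HH$. By (ii) it is bounded, and so it has finite flat length. For bounded $U\in\D$ we have
\begin{equation}\label{green}
\int_\HH\nabla(\phi-V)\cdot\nabla U=2\int_\Gamma\sigma U\,\dd u .
\end{equation}
If $U$ vanishes near the vertices and near $\infty$, this is Green's formula. The general case follows on multiplying $U$ by logarithmic cut-offs at these points, whose Dirichlet integrals tend to zero.

\paragraph{Orthogonal trajectories.} These are the maximal curves $u={\rm const}$ in $\C\setminus S$. By (i), along such a curve $|V|=|s-s_0|$, where $s$ is flat arclength and $s_0$ is a constant. Closed $d_Q$--balls are compact, so a trajectory is defined for all $s\in\R$ unless it ends at a point of $S$. Only finitely many trajectories end in $S$.

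Each of the others meets $Z$ at exactly one point $a$ and tends to $\infty$ in both directions. We denote it by $L(a)$. The curves $L(a)$ are defined for all but finitely many $a\in Z$, are disjoint, and cover $\C$ up to a null set. In the resulting coordinates the flat area is
\[
\dd\mu:=|Q|\,\dd x\,\dd y=\dd u\,\dd s .
\]
Since $|V|$ is $1$--Lipschitz for $d_Q$, we get $|V(z)|=d_Q(z,Z)$ on each $L(a)$, and then everywhere by continuity.

\section{Jenkins' interception property and an identity for the energy}

In this section $V$ is a critical potential and $\K\subset\ov\HH$ is a poly-continuum. The next definition adapts \cite[Definition 4.1]{BT}, where the idea is traced to Jenkins.

\begin{definition}
The set $\K$ has the {\rm interception property} relative to $V$ if $\K\cap L(a)\neq\emptyset$ for all but finitely many $a\in\Gamma$.
\end{definition}

\begin{theorem}\label{thmId}
If $\K$ has the interception property relative to $V$, then there is a measurable function $\tau:\HH\to\{1,-1\}$ such that
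\begin{equation}\label{identity}
\pi\I(\K)=\|\nabla(\phi-V)\|^2+\|\nabla V_\K-\tau\nabla V\|^2 .
\end{equation}
Moreover $\tau(z)=1$ whenever $d_Q(z,\Gamma)>\max_\K|V|$.
\end{theorem}

\Proof Put $W=V_\K$ and $U=W-V$. Then $U\in\D$ is bounded, $U=W$ on $\Gamma$, and $G_\K=(\phi-V)-U$. By \eqref{green},
\begin{equation}\label{step}
\pi\I(\K)=\|\nabla(\phi-V)\|^2+\|\nabla W-\nabla V\|^2-4\int_\Gamma\sigma W\,\dd u .
\end{equation}

For $a\in\Gamma$ outside a finite set, let $b(a)$ be the point of $\K\cap L(a)$ nearest to $a$ along $L(a)$. Ties are broken in favor of a fixed side of the edge. Let $A\subset\HH$ be the union of the arcs of $L(a)$ from $a$ to $b(a)$. These arcs have flat length $|V(b(a))|\leq\max_\K|V|$, so $A$ is a bounded measurable set.

On each of these arcs $V=\sigma s$, where $s$ is flat arclength from $a$. The continuous function $W\in H^1_{loc}$ is absolutely continuous on almost all of them, and $W(b(a))=0$. By conformal invariance of the Dirichlet integral,
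\[
\int_A\nabla W\cdot\nabla V=\int_\Gamma\sigma\int_a^{b(a)}\partial_sW\,\dd s\,\dd u=-\int_\Gamma\sigma W\,\dd u .
\]
Insert this in \eqref{step} and use $|\xi-\xi'|^2+4\xi\cdot\xi'=|\xi+\xi'|^2$. We obtain \eqref{identity} with $\tau=-1$ on $A$ and $\tau=1$ elsewhere. \QED

The hypothesis is checked by a separation argument, as in \cite[Section 4.1]{BT}.

\begin{lemma}\label{lemSep}
Suppose that each $a\in\Gamma$ is an interior point of an arc $\gamma\subset Z$ whose endpoints lie in one component of $\K\cup\R$. Then $\K$ has the interception property.
\end{lemma}

\Proof When $L(a)$ is defined, $L(a)\cup\{\infty\}$ is a Jordan curve on the sphere. The arc $\gamma$ meets it only at $a$ and crosses it there. So $L(a)$ separates the endpoints of $\gamma$, and it must meet $\K\cup\R$. It does not meet $\R$, because $\R\subset Z$. \QED

\section{Existence and uniqueness of the minimizer in $\KK_{E,M}$}

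Let $m=\inf_{\KK_{E,M}}\I$ and let $\K_n$ be a minimizing sequence. Deleting the components that contain no anchor preserves the class and does not increase the energy. By admissibility we may thus assume $\K_n\in\KK_E$. The diameters of all components are then bounded below by a positive constant depending only on $E$.

The sets $\K_n$ need not be uniformly bounded, so we pass to the limit in the potentials $V_n=V_{\K_n}$. This compactness step is in the spirit of \v Sver\'ak's theorem \cite{Sverak}.

\begin{lemma}\label{lemLim}
A subsequence of $V_n$ converges locally uniformly to a critical potential $V$ with $\|\nabla(\phi-V)\|^2\leq\pi m$.
\end{lemma}

\Proof The $V_n$ are bounded in $H^1_{loc}(\C)$. Each $|V_n|$ is subharmonic, so they are also locally uniformly bounded.

We use Beurling's estimate \cite[Ch.~III]{GM}: if a continuum joins the center of a disk of radius $\rho$ to its circle, then the harmonic measure of the circle in the complement of the continuum, at distance $t$ from the center, is at most $C\sqrt{t/\rho}$. It gives $|V_n(z)|\leq C_R\,{\rm dist}(z,\K_n)^{1/2}$ in $D_R\cap\ov\HH$. Together with the interior gradient estimate for harmonic functions, this shows that the $V_n$ are locally equicontinuous.

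So a subsequence converges to some $V$, locally uniformly and weakly in $H^1_{loc}$. The limit vanishes on $E$ and is harmonic on $\{V\neq0\}$. By lower semicontinuity, $\phi-V\in\D$ and $\|\nabla(\phi-V)\|^2\leq\pi m$.

Any continuous $W\in H^1_{loc}$ that is harmonic on $\{W\neq0\}$ satisfies
\[
\int\eta\,|\nabla W|^2=\frac12\int W^2\Delta\eta,\qquad\eta\in C_c^\infty(\C).
\]
To see this, test $\Delta W=0$ against $\eta\,{\rm sign}(W)(|W|-\epsilon)_+$ and let $\epsilon\to0$. Applying this to $V_n$ and to $V$, we find $\int\eta|\nabla V_n|^2\to\int\eta|\nabla V|^2$. Hence the convergence is strong in $H^1_{loc}$, and $Q_{\K_n}\to Q:=(2i\partial V)^2$ in $L^1_{loc}$.

Let $X$ be symmetric and supported off $E\cup\ov E$. For small real $t$, the map $z+tX(z)$ preserves $\KK_{E,M}$. Apply \eqref{var} to $\K_n$ and let $n\to\infty$, to get
\[
0\leq2t\Re\int_\HH Q\,\bar\partial X+\mathcal O(t^2).
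\]
Thus $\int_\C Q\,\bar\partial X=2\Re\int_\HH Q\,\bar\partial X=0$. Every test function on $\C\setminus(E\cup\ov E)$ has the form $X_1+iX_2$ with $X_1,X_2$ symmetric. By Weyl's lemma, $Q$ is holomorphic there. \QED

From now on we work with this subsequence and its limit $V$. The next two lemmas show that no connection is lost at infinity.

\begin{lemma}\label{lemRay}
There is $R_0$ such that no $\K_n$ contains a point $\rho e^{i\theta_k}$ with $\rho\geq R_0$.
\end{lemma}

\Proof Let $z_0=\rho e^{i\theta_k}\in\K_n$ with $\rho$ large. Below, $c$ denotes positive constants independent of $n$ and $\rho$. For a small $\kappa=\kappa(r)>0$, the closed disk $B$ of center $z_0$ and radius $\kappa\rho$ lies in $\HH\setminus E$, and $|\phi|\geq c\rho^r$ on $B$.

The component of $\K_n$ through $z_0$ contains an anchor. So it contains a continuum in $B$ of diameter at least $\kappa\rho$. The projection of this continuum to $\R$ along one of the directions $i$, $1+i$ is an interval of length at least $c\rho$. From each point of that interval there is a segment in that direction, of length at most $2\rho$, along which $|G_{\K_n}|$ goes from $0$ to at least $c\rho^r$. The Cauchy--Schwarz inequality and Fubini's theorem give $\I(\K_n)\geq c\rho^{2r}$. This bounds $\rho$. \QED

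\begin{lemma}\label{lemConn}
If $M_{ij}=1$, then $e_i$ and $e_j$ lie in one component of $Z=V^{-1}(0)$.
\end{lemma}

\Proof Take $R\geq R_0$ so large that $E\subset D_R$ and Proposition \ref{propStr}(ii) applies. Let $\Sigma_k=\{|z|\geq R,\ \theta_{k-1}<\arg z<\theta_k\}$, and let $z_k$ be the point of $Z\cap\Sigma_k$ with $|z_k|=R$.

If the claim fails, then $Z\cap D_R$ is the union of disjoint compact sets $Z'\ni e_i$ and $Z''\ni e_j$. Choose neighborhoods $O',O''$ of these sets with disjoint closures. The function $V_n$ vanishes on $Y_n=\K_n\cup\R$, and $V_n\to V$ uniformly on $D_R$. So for large $n$ we have $Y_n\cap D_R\subset O'\cup O''$, and $Y_n\cap D_R\cap\Sigma_k$ lies in the same one of $O',O''$ as $z_k$. Put
\[
Y'=(Y_n\cap D_R\cap O')\cup\bigcup_{z_k\in Z'}(Y_n\cap\Sigma_k),
\]
and define $Y''$ in the same way. These two sets are disjoint. By Lemma \ref{lemRay} they are closed and cover $Y_n$. Since $e_i\in Y'$ and $e_j\in Y''$, this contradicts $\K_n\in\KK_{E,M}$. \QED

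\subsection{Proof of Theorem \ref{thmA}}

The limit $V$ satisfies (b) by Proposition \ref{propStr}. The arcs $\gamma_{ij}$ exist by Lemma \ref{lemConn}. Since $Z$ is a forest containing $\R$, each $\gamma_{ij}$ is unique, lies in $\ov\HH$, and meets $\R$ in a connected or empty set. It follows that $\F\in\KK_{E,M}\cap\KK_E$.

Let $\K\in\KK_{E,M}$ be contained in $Z$; for instance, $\K=\F$. By Lemma \ref{lemLim} and \eqref{DP},
\[
\pi m\geq\|\nabla(\phi-V)\|^2=\pi\I(\K)+\|\nabla(V_\K-V)\|^2\geq\pi m .
\]
So $\K$ is a minimizer and $V_\K=V$. Also $\K\supset\F$, because a connected subset of a forest contains the arc between any two of its points.

In particular $V=V_\F$ is harmonic in $\HH\setminus\F$, and therefore $\Gamma\subset\F$. So every $a\in\Gamma$ is an interior point of an arc $\gamma_{ij}$ with $M_{ij}=1$. By Lemma \ref{lemSep}, {\it every} $\K\in\KK_{E,M}$ has the interception property. Theorem \ref{thmId} now gives
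\begin{equation}\label{excess}
\I(\K)-\I(\F)=\frac1\pi\|\nabla V_\K-\tau\nabla V\|^2,\qquad\K\in\KK_{E,M},
\end{equation}
where $\tau=\pm1$ depends on $\K$.

If $\K$ is any minimizer, \eqref{excess} shows that $Q_\K=Q$ almost everywhere. Then $V_\K$ is a critical potential, and $V_\K=V$ by Proposition \ref{propStr}(iii). Hence $\K\subset Z$. This proves (a) and (c).

If $\Phi(z)=z$, then $V$ is bounded below in $\HH$, harmonic in $\HH\setminus\F$, and zero on $\F\cup\R$. Hence $V\geq0$ in $\HH$. So every edge of $Z$ in $\HH$ is charged and lies in $\F$. This proves (d). \QED

For $\Phi(z)=z$ we thus have $\ov\Gamma=\F$. By the interception property, each point of $\F$ is then within flat distance $h(\K)$ of $\K$. This justifies the description of $h(\K)$ as a Hausdorff distance.

\section{Stability of the minimizer}

Let $\K$ be as in Theorem \ref{thmB}. Constants in this section depend only on $\Phi,E,M,R$. Put
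\[
W=V_\K,\qquad\delta=\I(\K)-\I(\F),\qquad\varepsilon=|Q|^{-1/2}\,|\nabla W-\tau\nabla V|\ \text{ in }\HH,
\]
and let $\varepsilon=0$ outside $\HH$. Then \eqref{excess} reads $\int\varepsilon^2\dd\mu=\pi\delta$.

The sign $\tau$ prevents us from estimating $\nabla(W-V)$ directly. We therefore integrate along curves on which $|V|$ increases, where the value $\tau=-1$ only improves the inequality we need.

By the last assertion of Theorem \ref{thmId}, there is $R_1$, independent of $\K$, such that $D_{R_1}$ contains $\K$, $\F$ and $\{\tau=-1\}$. Outside $D_{R_1}$ the function $W-V$ is harmonic, vanishes at $\infty$, and has Dirichlet integral at most $2\pi\delta$. Its series expansion gives
\begin{equation}\label{far}
|W-V|\leq C\sqrt\delta\qquad\text{outside }D_{2R_1}.
\end{equation}
Fix $T>\sqrt2\max_{D_{2R_1}}|V|$. Define $k_z(w)=1/d_Q(z,w)$ if $d_Q(z,w)\leq T$, and $k_z(w)=0$ otherwise.

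\begin{lemma}\label{lemCone}
For every $z\in\K\setminus(Z\cup S)$ we have $|V(z)|\leq C\sqrt\delta+C\int k_z\,\varepsilon\,\dd\mu$.
\end{lemma}

\Proof Let $\Omega$ be the component of $\HH\setminus Z$ containing $z$. Changing the signs of both $V$ and $W$ if necessary, assume $V>0$ in $\Omega$. The form $\omega=2i\partial V\,\dd z$ is holomorphic in $\C\setminus Z$, with $\omega^2=Q\,\dd z^2$ and $\Im\omega=\dd V$.

For $\theta\in[\frac\pi4,\frac{3\pi}4]$, let $\beta_\theta$ solve $\omega(\dot\beta_\theta)=e^{i\theta}$ with $\beta_\theta(0)=z$. This curve has unit flat speed, and $V(\beta_\theta(t))=V(z)+t\sin\theta$. So it stays in $\Omega$, and it is defined on $[0,T]$ unless it hits a zero of $Q$. The integrals of $\omega$ from $z$ to the zeros take countably many values, so this excludes only countably many $\theta$. By the choice of $T$, the endpoint $\beta_\theta(T)$ lies outside $D_{2R_1}$.

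For almost every $\theta$, the continuous function $W(\beta_\theta(t))$ is locally absolutely continuous on $(0,T]$. Its derivative is at most $\tau\sin\theta+\varepsilon\leq\sin\theta+\varepsilon$. Since $W(z)=0$, integration and \eqref{far} give
\begin{equation}\label{ray}
V(z)\leq(V-W)(\beta_\theta(T))+\int_0^T\varepsilon(\beta_\theta(t))\,\dd t\leq C\sqrt\delta+\int_0^T\varepsilon(\beta_\theta(t))\,\dd t .
\end{equation}

We claim that the map $(t,\theta)\mapsto\beta_\theta(t)$, $0<t\leq T$, has multiplicity bounded independently of $z$. Each $\beta_\theta$ is injective. Suppose that $\beta_\theta$ and $\beta_{\theta'}$, $\theta\neq\theta'$, meet again after leaving $z$, for the first time at the level $V=V(z)+y$, where $0<y\leq T$. Up to that level they form a Jordan curve in $\Omega$, on which
\[
\oint\omega=\pm y(\cot\theta-\cot\theta')\neq0 .
\]
Up to sign, the integral of $\omega$ over a Jordan curve in $\C\setminus Z$ depends only on which of the finitely many components of $Z$ it encloses. So its nonzero values have modulus at least some $\ell>0$. Hence $|\cot\theta-\cot\theta'|\geq\ell/T$, and the multiplicity is at most $1+2T/\ell$.

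The Jacobian of the map with respect to $\mu$ is $t\geq d_Q(z,\beta_\theta(t))$. Averaging \eqref{ray} over $\theta$ proves the lemma. \QED

\subsection{Proof of Theorem \ref{thmB}}

\paragraph{The lower bound.} Each component of $\K$ contains an anchor, where $V=0$. So $|V|$ takes every value $y\in[h/2,h]$ on $\K$. Let $z_y$ be the lexicographically least point of $\K\cap\{|V|=y\}$. It depends measurably on $y$, lies outside $S$ for all but finitely many $y$, and satisfies $d_Q(z_y,z_{y'})\geq|y-y'|$.

The flat metric has finitely many conical points. Hence the $d_Q$--balls of radius $t\leq T$ centered in $D_R$ have $\mu$--area at most $Ct^2$. If $w$ is at distance $t$ from the nearer of $z_y,z_{y'}$, then its distance from the other is at least $\max(t,|y-y'|/2)$. Summing over dyadic annuli, we get
\[
\int k_{z_y}k_{z_{y'}}\,\dd\mu\leq C\sum_{n\geq0}\min\Big(1,\frac{2^{-n}T}{|y-y'|}\Big)\leq C\ln\Big(2+\frac1{|y-y'|}\Big).
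\]
Consequently the average $k=\frac2h\int_{h/2}^hk_{z_y}\dd y$ satisfies $\int k^2\dd\mu\leq C\ln(2+1/h)$. Average Lemma \ref{lemCone} over $y$ and apply the Cauchy--Schwarz inequality:
\[
\frac h2\leq C\sqrt\delta+C\int k\,\varepsilon\,\dd\mu\leq C\sqrt{\delta\ln(2+1/h)} .
\]
This is \eqref{stab}.

\paragraph{Sharpness.} Take a natural coordinate disk $|\zeta|<2\rho$, contained in $\HH\setminus E$ and centered on an edge of $\F$. In it $\F=\{v=0\}$ and $V=g(v)$, where $g(v)$ is $\pm v$ or $\pm|v|$. Let $\chi=1$ for $|\zeta|\leq\sqrt h$, let $\chi=0$ for $|\zeta|\geq\rho$, and let $\chi$ be affine in $\ln|\zeta|$ in between.

For small $h$ we have $h|\nabla\chi|<\frac12$. So $\{v=h\chi\}$ is a graph over the $u$--axis, and it passes through $\zeta=ih$. Replace the diameter $\{v=0\}$ by this graph. The result is a set $\K_h\in\KK_{E,M}\cap\KK_E$ with $h(\K_h)=h$.

Let $\widetilde V=g(v-h\chi)$ in the disk and $\widetilde V=V$ in the rest of $\HH$. Then $\widetilde V=0$ on $\K_h$, and $\nabla(\widetilde V-V)$ is orthogonal to $\nabla\phi$. By \eqref{DP},
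\[
\pi\big(\I(\K_h)-\I(\F)\big)\leq\iint\big(-2h\chi_v+h^2|\nabla\chi|^2\big)\,\dd u\,\dd v=\frac{2\pi h^2}{\ln(\rho/\sqrt h)} .
\]
This is the stated upper bound. \QED

\section{Variation of the anchors and minimizers in $\KK_E$}

\subsection{Proof of Theorem \ref{thmC}(a) and (b)}

Fix $M$, and write $\F_E,V_E,Q_E$ for the objects of Theorem \ref{thmA}. Let $\lambda_E$ be the real linear form on the right of \eqref{grad}. Given $E^0\in\mathcal C_N$, choose $\chi_j\in C_c^\infty(\HH)$ with disjoint supports and with $\chi_j=1$ near $e_j^0$.

For $E,E'$ near $E^0$, let $X$ be the symmetric extension of $\sum_j(e_j'-e_j)\chi_j$. Then $f=z+X$ maps $\KK_{E,M}$ to $\KK_{E',M}$. Since $\int_\HH Q_E\,\bar\partial\chi_j=-\pi\res_{e_j}Q_E$, Lemma \ref{lemVar} applied to $\F_E$ gives
\begin{equation}\label{upper}
m_M(E')\leq\I(f(\F_E))\leq\frac1\pi\|\nabla G^f\|^2\leq m_M(E)+\lambda_E(E'-E)+C|E'-E|^2 .
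\end{equation}
The case $E=E^0$ shows that $m_M$ is bounded near $E^0$. Hence so is $\int_{{\rm supp}\,\chi_j}|Q_E|$. It follows that $\lambda_E$ and $C$ are bounded near $E^0$, and that $m_M$ is Lipschitz there.

We show next that $\lambda_E$ is continuous in $E$. Fix $E'$, let $E\to E'$, and put $\K=f(\F_E)$. All members of \eqref{upper} tend to $m_M(E')$. By \eqref{DP} and \eqref{excess},
\[
\|\nabla(G^f-G_\K)\|\to0,\qquad\|\nabla V_\K-\tau\nabla V_{E'}\|\to0 .
\]
On a disk $B\subset\HH$ disjoint from the supports of the $\chi_j$ we have $G^f=\phi-V_E$. Therefore $Q_E\to Q_{E'}$ in $L^1(B)$. The functions $Q_E\prod_j(z-e_j)(z-\bar e_j)$ are polynomials of fixed degree. So their coefficients converge, and so do the residues of $Q_E$.

Now use \eqref{upper} a second time, with $E$ and $E'$ exchanged:
\[
\lambda_{E'}(E'-E)-C|E'-E|^2\leq m_M(E')-m_M(E)\leq\lambda_E(E'-E)+C|E'-E|^2 .
\]
Together with the continuity of $\lambda_E$, this proves (a).

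For (b), note that each $\K\in\KK_E$ lies in $\KK_{E,M}$ for some admissible $M$, and that the minimizer $\F$ of each such class lies in $\KK_E$. So $\min_{\KK_E}\I=\min_Mm_M(E)$. If $E\in\mathcal N$, there are thus $M,M'$ with $m_M(E)=m_{M'}(E)$ whose minimizers have different potentials. By Proposition \ref{propStr}(iii), the corresponding functions $Q$ are different.

For $r\leq2$, the real rational function $Q-\Phi'^2$ vanishes at infinity, so it is determined by its residues at $e_1,\dots,e_N$. By \eqref{grad},
\begin{equation}\label{hyp}
\mathcal N\subset\bigcup_{M,M'}\big\{E:\ m_M(E)=m_{M'}(E),\ \ \dd m_M(E)\neq\dd m_{M'}(E)\big\}.
\end{equation}
By the implicit function theorem, each set in this finite union is empty or an embedded $C^1$ hypersurface. \QED

\subsection{Proof of Theorem \ref{thmC}(c)}

Let $\Phi(z)=z$. We use three classical properties of $\I$, which in this case is the half-plane capacity.
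\begin{enumerate}
\item The segment $[x,x+iy]$ has energy $y^2/2$, and $\I(\K)\geq y^2/2$ whenever $\K$ joins $x+iy$ to $\R$. Indeed, the potential of the segment is $V=\Im\sqrt{(z-x)^2+y^2}$, which is critical for the single anchor $x+iy$. The energy follows from \eqref{green} with $U=\phi-V$, and the inequality follows from Lemma \ref{lemSep} and Theorem \ref{thmId}.
\item $\I(\K\cup\K')\leq\I(\K)+\I(\K')$. Indeed, $G_\K,G_{\K'}\leq\Im z$ in $\HH$, so \eqref{DP} applies to the odd extension of $\max(G_\K,G_{\K'})$.
\item The energy of the disk $B_\eta=\{|z-i|\leq\eta\}$ tends to $0$ with $\eta$. To see this, apply \eqref{DP} to $\Im z$ times a logarithmic cut-off.
\end{enumerate}

Let $M_1$ require that $e_1$ be joined to $e_2$ and $e_3$ to $\R$. Let $M_2$ require that $e_1,e_2,e_3$ be joined to each other. Write $m_k=m_{M_k}$ and consider the open set
\[
\mathcal U=\Big\{E\in\mathcal C_3:\ \min(m_1,m_2)<\tfrac12\min(\Im e_1,\Im e_2)^2\Big\}.
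\]
For $E\in\mathcal U$, property 1 shows that a minimizer in $\KK_E$ joins neither $e_1$ nor $e_2$ to $\R$. It therefore belongs to exactly one of $\KK_{E,M_1}$ and $\KK_{E,M_2}$. By Theorem \ref{thmA},
\[
\mathcal N\cap\mathcal U=\{E\in\mathcal U:\ m_1(E)=m_2(E)\}.
\]
As in \eqref{hyp}, we have $\dd m_1\neq\dd m_2$ on this set. It remains to show that the set is not empty. We use configurations of the shape suggested by \cite[Fig.~2]{BT}.

Fix $\eta\in(0,\frac12)$ with $\I(B_\eta)<\frac14$. Then fix $\alpha\in(0,\eta)$ so small that the segment $J=[i-\alpha,i+\alpha]$ satisfies $\I(J)+\frac12(1-\eta)^2<\frac12$. Consider the path
\[
E_y=(i-\alpha,\ i+\alpha,\ iy),\qquad\tfrac12\leq y\leq1 .
\]
By properties 1 and 2, $m_1(E_y)\leq\I(J)+y^2/2$, which is less than $\frac12$ for $y\leq1-\eta$. For $y\geq1-\eta$ we have $m_2(E_y)\leq\I(B_\eta)<\frac14$. So the whole path lies in $\mathcal U$.

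At $y=1$ we have $m_1\geq\frac12>m_2$. At $y=\frac12$ we have $m_1<\frac14+\frac18=\frac38$. On the other hand, adding $[0,i/2]$ to any set in $\KK_{E_{1/2},M_2}$ joins $e_1$ to $\R$. Thus $m_2+\frac18\geq\frac12$, that is, $m_2\geq\frac38>m_1$. By continuity, $m_1=m_2$ somewhere on the path. \QED

\end{document}
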